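\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{\sc Theorem}
\newtheorem{proposition}{\sc Proposition}
\newtheorem*{lemma}{\sc Lemma}
\theoremstyle{remark}
\newtheorem{remark}{\it Remark}
\newtheorem{example}{\it Example}
\newtheorem{definition}{\sc Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\varphi}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Hamiltonian vanishing cycles by induction]
{Hamiltonian vanishing cycles\\ by induction on the number of integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garay proved that, under two conditions on the critical values, the
lowest vanishing homology group of a pyramidal involutive map germ has a
basis of vanishing cycles. We give a short proof, by induction on the
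number of components of the map. The inductive step is the Morse theory
of a single function. Hyperplane sections, isolated complete
intersection singularities and period integrals are not needed.
\end{abstract}
\maketitle

\section*{Introduction}

For a holomorphic function with an isolated critical point, a
distinguished system of vanishing cycles is a basis of the reduced
homology of the Milnor fibre. For a map with several components, such
cycles usually satisfy relations. Garay \cite{G1} found that the
relations disappear for a class of germs $f:(\C^{2n},0)\to(\C^k,0)$
whose components Poisson-commute, although their singularities are not
isolated.

A small example is $f=(p_1,\ p_2^2+q_2^3+p_1q_2)$ on $\C^4$. Its zero
fibre is singular along the $q_1$-axis, which is an orbit of the
Hamiltonian field of $p_1$. The discriminant is a cusp, of multiplicity
two, and the Milnor fibre has the homotopy type of a wedge of two
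circles.

Let $V$ be the Milnor fibre of a pyramidal involutive germ (see
\ref{SS:pyramidal}). We reprove the two theorems of \cite{G1}, the
second being the main one:
\begin{enumerate}
\item $V$ is $2(n-k)$-connected;
\item under the conditions (M1) and (M2) of \ref{SS:cycles}, every
distinguished basis of vanishing cycles freely generates
$H_{2(n-k)+1}(V)$.
\end{enumerate}
The word \emph{pyramidal} has the meaning that it has in the proofs of
\cite{G1} and in \cite{G0,G2}. The inequality printed as its definition
in \cite{G1} is too weak for a Milnor fibre to exist
(Remark \ref{R:definition}).

The two earlier proofs known to us are Garay's: the original one, and a
later version \cite{G2} in an axiomatic setting that also covers some
non-symplectic maps. Both cut $f$ down to an isolated complete
intersection singularity. They use the theorems of Milnor and Hamm
\cite{Hamm} on its Milnor fibre and its vanishing cycles, and return to
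$V$ by a local Lefschetz hyperplane theorem, which rests on polar
varieties or on Thom's condition $a_f$. This gives (1), as a bound of
Kato--Matsumoto type \cite{KM}. An isotopy lemma then shows that the
cycles in (2) generate. Their independence comes from period integrals
and from the exact sequence of $(A,V)$, where $A$ is the Milnor fibre of
a generic projection of $f$ to $\C^{k-1}$.

We keep Garay's pair $(A,V)$ and show that it suffices by itself. Put
$m=2(n-k)+2$. By induction $A$ is $m$-connected. The critical locus of
the remaining component of $f$ on $A$ is a union of Hamiltonian orbits,
and is \emph{smooth} of codimension $m$. The index estimate of Andreotti
and Frankel \cite{AF} then gives (1) directly. Under (M1) this locus is
non-degenerate in the sense of Bott \cite{Bott}, the symplectic form
orients its negative bundle, and (2) is the Thom isomorphism. The
orientability expresses the triviality of a vertical monodromy, whose
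role is familiar for non-isolated hypersurface singularities (see for
instance \cite{ST}).

All homology groups have integer coefficients.

\section{Functions with a smooth critical locus}\label{S:Morse}

\subsection{The height function}\label{SS:height}
Let $\rho(x)=|x|^2$ on $\C^{2n}$, and let $B=B_\e$ be the closed ball of
radius $\e$ about $0$. Consider a closed complex submanifold $Y$ of a
neighbourhood of $B$, a holomorphic function $\p:Y\to\C$ and a closed
disc $D\subset\C$. Put $A=B\cap\p^{-1}(D)$. Throughout this section we
assume:
\begin{enumerate}
\item[(a)] near $A\cap\partial B$ there is a smooth real vector field
$\xi$ on $Y$ with $\xi\p=0$ and $\xi\rho=1$;
\item[(b)] near $A$, the critical locus $\Delta$ of $\p$ is a complex
submanifold of codimension $m$ in $Y$, and the critical values
$z_1,\dots,z_l$ of $\p$ on $A$ are interior to $D$.
\end{enumerate}
Then $A$ is a compact manifold with corners. By Ehresmann's theorem,
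$\p:A\to D$ is a fibre bundle away from the $z_i$. Let $V$ be its fibre
over a regular value $b$.

Choose a \emph{distinguished system of paths}, that is, smooth embedded
arcs $c_i:[0,1]\to D$ from $z_i$ to $b$ which meet only at $b$. Nothing
below is affected by an isotopy of this system. We may therefore assume
that a diffeomorphism of $D$ onto the unit disc takes $b$ to $0$ and the
arcs to radial segments of length $1/\sqrt2$. Let $\psi:D\to[0,1]$ be
the squared modulus of this diffeomorphism, and put
\[
h=\psi\circ\p:A\longrightarrow[0,1].
\]
The set $\{h\le1/4\}$ is a bundle over a disc, so it retracts by
deformation onto $V$. In $\{h\ge1/4\}$ the critical set of $h$ is
$\Delta\cap A$, and it lies at level $1/2$. Since $\xi h=0$, the
critical points of $h|_{A\cap\partial B}$ in this region also lie on
$\Delta$.

\subsection{Connectivity of the pair $(A,V)$}

\begin{proposition}\label{P:index}
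The pair $(A,V)$ is $(m-1)$-connected.
\end{proposition}

\begin{proof}
Take a smooth function $\theta$ on $A$, supported in $\{1/4<h<1\}$, with
\[
\theta=\rho-2\dist(\,\cdot\,,\Delta)^2\quad\text{near }\Delta,
\]
the distance being Euclidean. Along $\Delta$ we have $d\theta=d\rho$,
and the Levi form of $\theta$ is $-|v|^2$ on the orthogonal complement
of $T\Delta$ in $TY$. Hence $\Delta\cap A$ has a neighbourhood $U$ in
$A$ such that $\xi\theta>0$ on $U\cap\partial B$, and such that at each
point of $U$ the Levi form of $\theta$ is at most $-|v|^2/2$ on some
complex $m$-plane.

Consider $h_\eta=h+\eta\theta$ on $\{h\ge1/4\}$, for small $\eta>0$. Its
critical points, and those of its restriction to $\partial B$, lie in
$U$. On $U\cap\partial B$ we have $\xi h_\eta>0$. Thus at every point of
$\partial B$ some inward vector decreases $h_\eta$. A descending
gradient-like field can therefore be chosen to point inwards along
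$\partial B$, and this boundary contributes no cells.

At a critical point of $h_\eta$ we have $dh=-\eta\,d\theta$, so
$d\p=O(\eta)$. The Levi form of $h$ is $\psi_{z\bar z}|d\p|^2$, which is
$O(\eta^2)$ there. So the Levi form of $h_\eta$ is negative definite on
a complex $m$-plane $F$. This property of the critical points survives a
$C^2$-small perturbation near them, so we may assume that they are
non-degenerate.

If $H$ is the real Hessian at such a point, the Levi form is
$\frac14(H(v)+H(iv))$. A real subspace $P\subset F$ on which $H\ge0$
thus satisfies $P\cap iP=0$, and has dimension at most $m$. Hence the
index is at least $m$. By Morse theory \cite[\S3]{Milnor}, $A$ is
obtained up to homotopy from $\{h\le1/4\}$ by attaching cells of
dimension at least $m$.
\end{proof}

\subsection{Thimbles}\label{SS:thimbles}
Suppose now that the complex Hessian $Q$ of $\p$ is non-degenerate on
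the normal bundle $N=TY/T\Delta$ over $\Delta\cap A$. A \emph{thimble}
over $c_i$ is a smooth map $\tau$ from the closed unit ball of $\R^m$ to
$A$ such that
\[
\tau(0)\in\Delta,\qquad \p(\tau(y))=c_i(|y|^2).
\]
Its boundary is an $(m-1)$-cycle of $V$, called a \emph{vanishing
cycle}. Thimbles are constructed in the usual way: apply the complex
Morse lemma on a transversal to $\Delta$, then trivialise the fibration
along the rest of $c_i$.

\begin{proposition}\label{P:thom}
Assume that $N$ carries a continuous complex volume form $\Omega$ which
takes the values $\pm1$ on $Q$-orthonormal frames. Choose any one
thimble centred on each connected component of $\Delta\cap A$. Then
these thimbles form a basis of $H_m(A,V)$.
\end{proposition}

\begin{proof}
Over $z_i$, the Hessian of $h$ on $N$ is
$\operatorname{Re}(\lambda_iQ)$ for a constant $\lambda_i\ne0$. It is
non-degenerate of index $m$. Split $N=N^-\oplus N^+$ into negative and
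positive subbundles. The flow of $\xi$ gives a collar of
$A\cap\partial B$ along whose lines $h$ is constant. For a metric that
is a product on this collar, the gradient of $h$ is tangent to
$\partial B$, and Bott's theorem \cite{Bott} applies as on a closed
manifold. It says that $A$ is obtained up to homotopy from $\{h\le1/4\}$
by attaching the disc bundle of $N^-$ along its sphere bundle.

The bundle $N^-$ is orientable. Indeed, fix a square root of
$-1/\lambda_i$, and multiply by it a $Q$-orthonormal frame on which
$\Omega=1$. The real span of the new frame is negative definite, so this
frame projects to a basis of $N^-$. All bases so obtained at a given
point have the same orientation, because $SO(m,\C)$ is connected. The
Thom isomorphism now gives
\[
H_m(A,V)\simeq H_0(\Delta\cap A),
\]
with a basis formed by one fibre of the disc bundle over each component.

Finally, for a thimble $\tau$, the function
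$h(\tau(y))=\psi(c_i(|y|^2))$ reaches the level $1/2$ only at $y=0$,
where it has a non-degenerate maximum. The image of $d\tau_0$ is
therefore a negative definite $m$-plane, and projects isomorphically
onto $N^-$. So $\tau$ represents the class of a fibre, up to sign.
\end{proof}

\section{Pyramidal germs}

\subsection{Hamiltonian orbits and the Milnor fibration}
\label{SS:pyramidal}
Give $\C^{2n}$ the symplectic form $\omega=\sum dq_i\wedge dp_i$. A
holomorphic germ $f:(\C^{2n},0)\to(\C^k,0)$, $k\le n$, is
\emph{involutive} if $\{f_i,f_j\}=0$ for all $i,j$. The Hamiltonian
fields $X_1,\dots,X_k$ of its components then commute, and their flows
preserve $f$ and $\omega$. At a point $x$ they span the
$\omega$-orthogonal $E_x$ of $\ker df_x$, whose dimension is the rank of
$df_x$. Straightening a maximal independent set of these fields gives:
\begin{itemize}
\item[$(*)$] at a point $x$ of rank $j$ there are local coordinates
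$(t,y)\in\C^j\times\C^{2n-j}$ in which $f$ depends only on $y$, and the
$t$-directions span $E_x$.
\end{itemize}
Write $V_0=f^{-1}(0)$. Let $C^j$ be the set of points of rank $j$, and
let $C=\bigcup_{j<k}C^j$ be the critical locus.

\begin{definition}\label{D:pyramidal}
An involutive germ is \emph{pyramidal} if $\dim(C^j\cap V_0)\le j$ for
all $j<k$.
\end{definition}

In the coordinates $(*)$, this says that $C^j\cap V_0$ is locally
$\C^j\times\{0\}$. Its connected components are thus orbits of the
Hamiltonian fields, and $\im df_x$ is constant on each of them. Only
finitely many components meet a small ball, since $C^j\cap V_0$ is a
difference of analytic sets.

\begin{remark}\label{R:definition}
This is condition P of Sevenheck and van Straten \cite{SvS}, and the
notion of pyramidality in \cite{G0,G2}. In \cite{G1} it is stated in
Remarque 2 and used in the proofs of Proposition 4 and Th\'eor\`eme 1,
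but D\'efinition 3 asks only that $\dim C^j\le2j$. That inequality is
not enough. The germ $f=(p_1,\ p_2^2+p_1q_2^2)$ on $\C^4$ satisfies it,
together with (M1) and (M2) below, and its discriminant is the line
$\{s_2=0\}$. Its smooth fibres over $0<|s_2|\ll|s_1|$ have the homotopy
type of a circle, whereas those over $s_1=0$ consist of two balls. So it
has no Milnor fibration, and the conclusions of both theorems fail for
some smooth fibres. Adding $q_3^2+p_3^2$ to the second component gives a
similar example on $\C^6$ in which $V_0$ is reduced.
\end{remark}

The following construction comes from \cite{SvS,G0}.

\begin{proposition}\label{P:field}
Let $f$ be pyramidal and $\e$ small. On a neighbourhood of
$(V_0\cap B_\e)\setminus\{0\}$ there is a smooth real vector field $\xi$
with $\xi f=0$ and $\xi\rho=1$.
\end{proposition}

\begin{proof}
By the curve selection lemma (see \cite[Chapter 2]{Looijenga}), the
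restrictions of $\rho$ to the manifolds $C^j\cap V_0$, $j\le k$, have no
critical points in $B_\e\setminus\{0\}$. At a point of $C^k\cap V_0$ the
map $(f,\rho)$ is therefore a submersion, and $\xi$ exists locally. At a
point of $C\cap V_0$, the real field underlying some linear combination
of the $X_i$ does not annihilate $\rho$, and we rescale it. The local
fields are glued by a partition of unity.
\end{proof}

Let $0<\e'<\e$. For $s$ close enough to $0$, the flow of $-\xi$ retracts
$f^{-1}(s)\cap B_\e$ onto $f^{-1}(s)\cap B_{\e'}$. It preserves $f$, and
hence $C$. The germ at $0$ of the \emph{discriminant}
$\Sigma=f(C\cap B_\e)$ is thus independent of $\e$. If $T\subset\C^k$ is
a small ball about $0$, Ehresmann's theorem shows that
$f:B_\e\cap f^{-1}(T)\to T$ is a fibre bundle over $T\setminus\Sigma$.
Its fibre is the \emph{Milnor fibre}. From now on we work with such a
representative.

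\subsection{The discriminant and generic projections}
We first check that the multiplicity of $\Sigma$ makes sense. We use the
upper semicontinuity of fibre dimension and Remmert's rank theorem
\cite[Chapter V]{Loj}. The latter says that if all fibres of a
holomorphic map on an analytic set $Z$ of pure dimension $d$ have pure
dimension $j$, then each point of $Z$ has arbitrarily small
neighbourhoods whose images are locally analytic of dimension $d-j$.

\begin{proposition}\label{P:discriminant}
If $f$ is pyramidal, the fibres of $f|_C$ have dimension at most $k-1$
near $0$, and $\Sigma$ is a hypersurface germ, possibly empty.
\end{proposition}

\begin{proof}
Let $Z$ be an irreducible component of $(C,0)$, and let $j<k$ be the
maximal rank of $df$ at points of $Z$. Then $\dim(Z\cap V_0)\le j$. Near
a generic point of $Z$, property $(*)$ gives $Z=\C^j\times Z'$, where
$Z'$ is the critical locus of $f$ on $\{t=0\}$. By semicontinuity, all
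fibres of $f|_Z$ near $0$ have pure dimension $j$. Moreover
$\dim Z'\ge k-1$, because $Z'$ is the locus in $\C^{2n-j}$ where a
$k\times(2n-j)$ matrix has rank less than $k$. By Remmert's theorem,
$f(Z)$ is analytic of dimension at least $k-1$. By Sard's theorem, it is
a hypersurface.
\end{proof}

In particular $T\setminus\Sigma$ is connected, so all Milnor fibres are
diffeomorphic.

Call a non-zero vector $e\in\C^k$ \emph{admissible} if it lies neither
in the tangent cone of $\Sigma$ at $0$ nor in any of the finitely many
proper subspaces $\im df_x$, $x\in C\cap V_0$. Admissible vectors form a
dense Zariski open set. The next statement is an explicit form of the
second lemma in \cite[\S3]{G1}.

\begin{proposition}\label{P:projection}
If $f$ is pyramidal and $e$ is admissible, the composite $g$ of $f$ with
the projection $\C^k\to\C^k/\C e$ is pyramidal.
\end{proposition}

\begin{proof}
Clearly $g$ is involutive. Let $x\in g^{-1}(0)$ be a critical point of
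$g$ close to $0$. Then $x\in C$ and $f(x)\in\Sigma\cap\C e$, so
$f(x)=0$. Since $e\notin\im df_x$, the maps $f$ and $g$ have the same
rank at $x$. The inequalities of Definition \ref{D:pyramidal} for $g$
thus follow from those for $f$.
\end{proof}

\subsection{Quadratic points and vanishing cycles}\label{SS:cycles}
From now on $m=2(n-k)+2$. Let $x$ be a point of rank $k-1$, and let
$\lambda$ be a linear form on $\C^k$ with kernel $\im df_x$. By $(*)$,
the Hessian of $\lambda\circ f$ induces a quadratic form on the
$m$-dimensional space $\ker df_x/E_x$.

\begin{definition}
A critical point is \emph{quadratic} if it has rank $k-1$ and this form
is non-degenerate.
\end{definition}

This holds whenever $f$ can be brought to the form
\[
\Big(\sum_{i=1}^{n-k+1}(q_i^2+p_i^2),\ p_{n-k+2},\dots,p_n\Big).
\]
(The normal form displayed in \cite{G1} has only one term in the sum,
and is pyramidal only for $k=n$.) Let $\Sigma'\subset\Sigma$ be the
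image of the non-quadratic critical points. Garay's conditions are:
\begin{itemize}
\item[(M1)] $\Sigma'$ has codimension at least $2$ in $T$;
\item[(M2)] over each point of $\Sigma\setminus\Sigma'$, the singular
locus of the fibre is connected.
\end{itemize}

Choose linear coordinates on $\C^k$ whose last basis vector is
admissible, and write $f=(g,f_k)$. Choose a small closed disc $D$ about
$0$ such that $\{0\}\times D$ meets $\Sigma$ at most in $0$, and then a
small regular value $a$ of $g|_{B_\e}$. Put
\begin{equation}\label{E:data}
L=\{a\}\times D,\qquad Y=g^{-1}(a),\qquad \p=f_k|_Y,\qquad
A=B_\e\cap f^{-1}(L).
\end{equation}
The points of $L\cap\Sigma$ tend to $0$ with $a$, and the smooth fibres
$V$ of $\p:A\to D$ are Milnor fibres of $f$.

\emph{These data satisfy the assumptions of \ref{SS:height}}, whether or
not (M1) and (M2) hold. Indeed, (a) is Proposition \ref{P:field}. As for
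(b), the critical locus of $\p$ is $\Delta=C\cap Y$, and $f$ is locally
constant on it. So $\dim\Delta\le k-1$ by Proposition
\ref{P:discriminant}. Every point of $\Delta$ has rank $k-1$, so $(*)$
shows that $\Delta$ is locally $\C^{k-1}\times\{0\}$. It is therefore
smooth of codimension $(2n-k+1)-(k-1)=m$ in $Y$, and
\begin{equation}\label{E:tangent}
T_x\Delta=E_x,\qquad T_xY=\ker df_x\qquad(x\in\Delta).
\end{equation}

Now assume (M1) and (M2), and take $a$ generic. Then $L$ avoids
$\Sigma'$, and the number $l$ of points of $L\cap\Sigma$ is the
multiplicity of $\Sigma$ at $0$. All points of $\Delta\cap A$ are
quadratic. By \eqref{E:tangent}, this means that the form $Q$ of
\ref{SS:thimbles} is non-degenerate.

\begin{definition}
A \emph{distinguished basis of vanishing cycles} is a family
$\partial\tau_1,\dots,\partial\tau_l\in H_{m-1}(V)$, where
$c_1,\dots,c_l$ is a distinguished system of paths in such a line $L$
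and $\tau_i$ is any thimble over $c_i$.
\end{definition}

This includes the bases of \cite{G1}. There one takes a generic linear
map $u$ to $\C^{k-1}$ and a generic line above $L$ in the target of
$(f,u)$. The preimage of that line is an $m$-dimensional submanifold of
$Y$ on which $\p$ is a Morse function. The cycle selected at $z_i$
bounds a Lefschetz thimble of this function centred on $\Delta$, which
is a thimble in our sense.

\subsection{Statement of the main theorem}

\begin{theorem}[Garay]\label{T:connected}
The Milnor fibre of a pyramidal involutive germ
$f:(\C^{2n},0)\to(\C^k,0)$ is $2(n-k)$-connected.
\end{theorem}

\begin{theorem}[Garay]\label{T:main}
Let $f:(\C^{2n},0)\to(\C^k,0)$ be a pyramidal involutive germ satisfying
{\rm(M1)} and {\rm(M2)}, with Milnor fibre $V$. Every distinguished
basis of vanishing cycles is a $\Z$-basis of $H_{2(n-k)+1}(V)$. This
group is therefore free, and its rank is the multiplicity of $\Sigma$
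at $0$.
\end{theorem}

\begin{example}
Take $f=(p_1q_1+p_2q_2,\ p_2q_2+p_3q_3)$, as in \cite{G1}. Here $g$ is a
non-degenerate quadratic form on $\C^6$, so $A$ has the homotopy type of
$S^5$. The set $\Delta\cap A$ consists of three annuli, and the proof
below reads $H_3(V)\simeq H_4(A,V)\simeq H_0(\Delta\cap A)=\Z^3$.
\end{example}

\section{Proof of the main theorem}

We prove both theorems by induction on $k$. For $k=0$ the Milnor fibre
is a ball and there is nothing to prove. Let $k\ge1$, assume Theorem
\ref{T:connected} for germs with $k-1$ components, and use the notation
\eqref{E:data}.

\begin{lemma}
For small $a$, the space $A$ is $m$-connected.
\end{lemma}

\begin{proof}
By Proposition \ref{P:projection}, the germ $g$ is pyramidal. Choose
$\e'<\e$ small enough to define its Milnor fibre, and such that
$f_k(B_{\e'})\subset D$. For small $a$, the set
$W=g^{-1}(a)\cap B_{\e'}$ is a Milnor fibre of $g$ contained in $A$. It
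is $m$-connected by the induction hypothesis.

Choose a disc $D'\subset D$ about $0$ such that, for all small $a$, the
field $\xi$ of Proposition \ref{P:field} is defined on
$f^{-1}(\{a\}\times D')\cap\{\e'\le|x|\le\e\}$. For small $a$ all the
$z_i$ are interior to $D'$, so $A$ retracts by deformation onto
$A\cap\p^{-1}(D')$. The flow of $-\xi$ then pushes this set into $W$.
Thus the identity of $A$ factors through $W$ up to homotopy.
\end{proof}

By Proposition \ref{P:index}, the pair $(A,V)$ is $(m-1)$-connected. The
lemma and the homotopy sequence of the pair show that $V$ is
$(m-2)$-connected. This is Theorem \ref{T:connected}. The lemma also
gives $H_m(A)=H_{m-1}(A)=0$, and hence an isomorphism
\begin{equation}\label{E:boundary}
\partial:H_m(A,V)\xrightarrow{\ \sim\ }H_{m-1}(V).
\end{equation}

Now assume (M1) and (M2), and let
$\partial\tau_1,\dots,\partial\tau_l$ be a distinguished basis
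associated with $L$. By \eqref{E:tangent}, $T_x\Delta$ is the
$\omega$-orthogonal of $T_xY$. So $\omega$ induces a symplectic form on
$N=TY/T\Delta$, and $\omega^{m/2}$ is a volume form on $N$. The square
of its value on a $Q$-orthonormal frame at $x$ is a number
$\kappa(x)\ne0$ which does not depend on the frame. The Hamiltonian
flows preserve $Y$, $\p$ and $\omega$, and are locally transitive on
$\Delta$. Hence $\kappa$ is locally constant. Choosing a square root on
each component, we obtain a form $\Omega=\omega^{m/2}/\sqrt\kappa$ as
required in Proposition \ref{P:thom}.

By (M2), the set $\Delta\cap A$ has exactly one component over each
$z_i$. So $\tau_1,\dots,\tau_l$ is a basis of $H_m(A,V)$. By
\eqref{E:boundary}, the cycles $\partial\tau_1,\dots,\partial\tau_l$
form a basis of $H_{m-1}(V)=H_{2(n-k)+1}(V)$. This proves Theorem
\ref{T:main}. \qed

\begin{remark}
Condition (M2) served only to count components. Under (M1) alone, the
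same proof shows that $H_{2(n-k)+1}(V)$ is free, with a basis consisting
of one vanishing cycle for each connected component of $\Delta\cap A$.
\end{remark}

\end{document}
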